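\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFP}{\mathsf{ZF}^-}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pty}{\operatorname{par}}

\title{A Short Proof of the Consistency of the\\ $\Sigma^1_3$-Separation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
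We give a short, self-contained proof of Hoffelner's theorem that the $\bSigma^1_3$-separation property holds in a set-generic extension of $L$. The model is obtained directly from $L$ by a finite support iteration of Hechler-type forcings. It also satisfies lightface $\Sigma^1_3$-separation and $\Pi^1_3$-reduction.
\end{abstract}

\section{Introduction}

A classical problem of descriptive set theory is to determine which projective pointclasses have the following two properties.

\begin{definition}
Let $\Gamma$ be a lightface or boldface projective pointclass.
\begin{itemize}
\item $\Gamma$ has the separation property if for all disjoint $A_0,A_1\in\Gamma$ there is a set $D\supseteq A_0$, disjoint from $A_1$, such that $D$ and its complement are in $\Gamma$.
\item $\Gamma$ has the reduction property if for all $B_0,B_1\in\Gamma$ there are disjoint $B_0',B_1'\in\Gamma$ with $B_i'\subseteq B_i$ and $B_0'\cup B_1'=B_0\cup B_1$.
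\end{itemize}
\end{definition}

Separation for $\bSigma^1_1$ and $\bPi^1_2$ is provable in $\ZFC$. For $\bSigma^1_3$ it fails in $L$ and follows from $\bDelta^1_2$-determinacy (see \cite{Mos}). Problem 3029 of Mathias's list \cite{Mathias} asks for its consistency. Harrington announced a solution in 1975 (see the account in \cite{HoGlobal}), and Kanovei and Lyubetsky \cite{KL} worked out his sketch for lightface sets of integers. For sets of reals the problem was solved by Hoffelner \cite{HoSep}, who forced over $L$ one model of boldface and one of lightface separation. He later forced $\Pi^1_3$-reduction \cite{HoRed}, and recently $\Sigma^1_n$-separation for all $n\ge3$ at once \cite{HoGlobal}.

We give a new proof of the main theorem of \cite{HoSep}, in the following form.

\begin{theorem}\label{main}
There is a ccc generic extension $L[G]$ of $L$ which satisfies $\CH$ and the $\bSigma^1_3$-separation property.
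\end{theorem}

The lightface theorem needs no second construction.

\begin{theorem}\label{light}
In the same model, for every real $a$, the class $\Sigma^1_3(a)$ has the separation property and $\Pi^1_3(a)$ has the reduction property.
\end{theorem}

Hoffelner's proofs have two parts. The first provides a $\Sigma^1_3$-predicate which can be forced to hold of chosen reals and of no others. The second decides which reals to choose. The recent versions \cite{HoWO,HoGlobal} dispense with the club shooting of \cite{HoSep}. They still need a definable independent sequence of Suslin trees, a preparatory extension by branches and by Cohen subsets of $\omega_1$, almost disjoint coding, and David's trick. Moreover, two coding forcings must occupy different ``coding areas'' before they can be multiplied.

We use none of these devices. We fix one set $C\in L$ of functions from $2^{<\omega}$ to $\omega$, and call a real $z$ coded if a single function eventually dominates all members of $C$ along the branch $z$. A $\sigma$-centered forcing which depends only on $z$ makes $z$ coded, and one $\Delta$-system argument shows that iterations of these forcings code nothing else (Lemma~\ref{exact}). This is the main new point. It also shortens the second part, which comes down to one induction (Lemma~\ref{invariance}).

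The strategy of the second part is Hoffelner's. Asking whether membership in a $\Sigma^1_3$-set can be forced, and using products to keep the answer stable, comes from \cite{HoSep}. Thinning out the forcings to a fixed point comes from \cite{HoRed}, and ranks are used in this connection in \cite{HoUnif}. Our conventions for iterations are close to those of \cite{HoWO}. The coding forcing is a restricted form of Hechler's \cite{Hechler}, and $C$ is a definable instance of a known object, a strongly Luzin set (see \cite{KRS}). Coding relative to a sufficiently generic family in order to exclude unintended codes goes back to Jensen and Solovay \cite{JS} and Harrington \cite{Har}.

Section 2 introduces $C$ and the forcings, and Section 3 proves that the coding is exact. Theorem~\ref{main} is proved in Section 4 and Theorem~\ref{light} in Section 5. We end with a question.

\section{Preliminaries}

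\subsection{Notation}

Reals are elements of $2^\omega$. The results transfer to $\omega^\omega$ by a $\Delta^1_1$ bijection. For $i<2$, the real $i\cat x$ is $x$ with the digit $i$ put in front. We write $q\le p$ if $q$ is stronger than $p$. As usual, statements about generic extensions abbreviate statements about the forcing relation.

Only textbook facts are assumed (see \cite{Jech}): the basic theory of $L$, the product lemma, finite support iterations of ccc forcings, the $\Delta$-system lemma, and Shoenfield's theorem. By the last of these, $\Pi^1_2$-statements about reals are absolute between a model and its generic extensions, and $\Sigma^1_3$-statements are upwards absolute.

\subsection{A definable strongly Luzin set}

Let $X$ be the space of all functions $c\colon2^{<\omega}\to\omega$, with the product topology. It is a recursive copy of $\omega^\omega$.

\begin{lemma}\label{luzin}
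In $L$ there is an uncountable set $C\subseteq X$ with the following properties.
\begin{enumerate}
\item[(a)] A single parameter-free $\Sigma^1_2$-formula defines $C$ in $L$ and in all its generic extensions.
\item[(b)] In $L$, if $1\le m<\omega$ and $A\subseteq C^m$ is an uncountable set of injective tuples with pairwise disjoint ranges, then $A$ is dense in some nonempty open subset of $X^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $L$. By recursion on $\xi<\omega_1$, let $M_\xi$ be the least $L_\delta\models\ZFP$ which has $(c_\eta:\eta<\xi)$ as an element. Let $c_\xi$ be the $<_L$-least element of $X$ which is Cohen generic over the countable model $M_\xi$. The $c_\xi$ are distinct, and the $M_\xi$ increase to $L_{\omega_1}$. Put $C=\{c_\xi:\xi<\omega_1\}$.

(a) A model $L_\delta\models\ZFP$ is an initial segment of $<_L$, so it computes this recursion correctly as far as it can carry it out. Hence, in any extension, $c\in C$ if and only if some countable well-founded model of $\ZFP+V=L$ contains $c$ and believes that $c$ is one of the $c_\xi$. This condition is $\Sigma^1_2$.

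(b) Otherwise the closure of $A$ is nowhere dense. It has a code in some $M_\xi$. As the ranges are disjoint, some tuple in $A$ has no entry $c_\eta$ with $\eta<\xi$. List its entries as $c_{\xi_0},\dots,c_{\xi_{m-1}}$ with increasing indices. Each $c_{\xi_i}$ is Cohen generic over $M_\xi[c_{\xi_0},\dots,c_{\xi_{i-1}}]\subseteq M_{\xi_i}$. By the product lemma the tuple is Cohen generic over $M_\xi$. So it avoids the closure of $A$, a contradiction.
\end{proof}

We fix this set $C$ for the rest of the paper.

\subsection{The forcings}

\begin{definition}
A real $z$ is \emph{coded} if it satisfies
\[
\Phi(z):\qquad \exists d\in\omega^\omega\ \forall c\in C\ \exists k\ \forall n\ge k\quad c(z\res n)\le d(n).
\]
\end{definition}

By Lemma~\ref{luzin}(a), $\Phi$ is a parameter-free $\Sigma^1_3$-formula. We say that $z$ is coded in a model $N$ if $z\in N$ and $N\models\Phi(z)$.

\begin{definition}
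For a real $z$, the conditions of $\QQ(z)$ are the pairs $(s,F)$ with a \emph{stem} $s\in\omega^{<\omega}$ and a finite \emph{side set} $F\subseteq C$. We let $(t,E)\le(s,F)$ if $t\supseteq s$, $E\supseteq F$ and
\[
c(z\res n)\le t(n)\quad\text{whenever } c\in F\text{ and }|s|\le n<|t|.
\]
\end{definition}

Finitely many conditions with the same stem have a common extension, so $\QQ(z)$ is $\sigma$-centered. Every stem can be lengthened and every $c\in C$ can be put into the side set. Hence the union of the stems in a generic filter witnesses $\Phi(z)$. Note that $\QQ(z)$ is the same in all models containing $z$, and that only its order depends on $z$.

\begin{definition}
A \emph{coding iteration} is a finite support iteration $\PP=(\PP_\beta,\dot\QQ_\beta:\beta<\gamma)$ of countable length in which each step $\dot\QQ_\beta$ is forced to be either trivial or the part of $\QQ(\dot z_\beta)$ below some condition. In the second case the step \emph{uses} the real $z_\beta$.
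\end{definition}

Coding iterations are ccc. We always take a condition of $\PP$ to be a finite partial function $p$ on $\gamma$ such that, for $\beta\in\dom p$, the value $p(\beta)$ is an actual pair $(s,F)$, and $p\res\beta$ forces that step $\beta$ is nontrivial and $p(\beta)\in\dot\QQ_\beta$. The order is
\[
q\le p\iff \dom q\supseteq\dom p\ \text{ and }\ q\res\beta\Vdash q(\beta)\le p(\beta)\text{ for all }\beta\in\dom p.
\]
This poset embeds densely into the usual one, by induction on $\gamma$: first decide the last coordinate of a condition, then treat the earlier ones. In particular $|\PP|\le\aleph_1$. Enlarging side sets turns a condition into a stronger condition.

\begin{lemma}\label{closure}
Up to forcing equivalence, and with the same reals used:
\begin{enumerate}
\item[(a)] The part of a coding iteration below a condition is a coding iteration.
\item[(b)] A finite support iteration of countable length whose iterands are forced to be coding iterations is a coding iteration.
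\item[(c)] A coding iteration of a model $N$ is still a coding iteration in every generic extension of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $p$, restrict step $\beta$ to the part below $p(\beta)$, for each $\beta\in\dom p$.

(b) By the ccc, the length of each iterand is bounded by a countable ordinal chosen in the ground model. Pad each iterand to that length with trivial steps, and concatenate.

(c) Keep the same names. The clauses which define conditions and their order at coordinate $\beta$ ask whether $\PP_\beta$ forces certain bounded formulas about these names and check names. Forcing of bounded formulas is absolute. So, by induction on $\beta$, both models compute the same $\PP_\beta$.
\end{proof}

\section{A first step: the coding is exact}

The idea of the next proof is that $\QQ(z)$ consults the members of $C$ only along $z$. A value at a node off the finitely many relevant branches can therefore be raised without affecting compatibility.

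\begin{lemma}\label{exact}
Let $G$ be generic over $L$ for a coding iteration $\PP\in L$. Then the reals coded in $L[G]$ are exactly the reals used by the steps of $\PP$.
\end{lemma}

\begin{proof}
A used real is coded after its step, and stays coded. For the converse, work in $L$ and suppose that some $p$ forces that $\dot d$ witnesses $\Phi(\dot z)$ and that no step uses $\dot z$. For every $c\in C$ choose $p_c\le p$ and $k_c<\omega$ with
\begin{equation}\label{bound}
p_c\Vdash\forall n\ge k_c\quad c(\dot z\res n)\le\dot d(n).
\end{equation}
By enlarging side sets, we may assume that all side sets of $p_c$ are equal to one finite set $F_c$ with $c\in F_c$. By counting and the $\Delta$-system lemma, there is an uncountable $C'\subseteq C$ such that, for $c\in C'$,
\begin{itemize}
\item the number $k_c=k$, the domain $e$ of $p_c$ and its stems $(s_\beta:\beta\in e)$ do not depend on $c$;
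\item the sets $F_c$ all have the same size and form a $\Delta$-system with a root $R$ disjoint from $C'$.
\end{itemize}
List $F_c\setminus R$ as an injective tuple $\vec a_c$ with first entry $c$. By Lemma~\ref{luzin}(b), the set $\{\vec a_c:c\in C'\}$ is dense in a nonempty open set $O$. Fix $c\in C'$ with $\vec a_c\in O$. Fix $l\ge k$ such that every tuple which agrees with $\vec a_c$ on $2^{<l}$ lies in $O$.

The condition $p_c$ forces that $\dot z$ differs from the finitely many $\dot z_\beta$ with $\beta\in e$. So there are $q\le p_c$, $n\ge l$, $v\in2^n$ and $j<\omega$ such that
\begin{equation}\label{decide}
q\Vdash\quad \dot z\res n=v,\qquad \dot d(n)=j,\qquad \dot z_\beta\res n\ne v\ \text{ for all }\beta\in e.
\end{equation}
Let $h>n$ exceed the lengths of all stems of $q$. Consider the tuples which agree with $\vec a_c$ on $2^{<h}$, except that their first entry has the value $j+1$ at $v$. As $2^{<h}$ is finite and $n\ge l$, they form a nonempty open subset of $O$. So one of them is $\vec a_{c'}$ for some $c'\in C'$. Then $c'(v)=j+1$, and
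\begin{equation}\label{agree}
\text{each member of $F_{c'}$ agrees with a member of $F_c$ on $2^{<h}\setminus\{v\}$.}
\end{equation}

Let $r\le q$ result from adding $F_{c'}$ to the side sets of $q$ at the coordinates in $e$. We claim that $r\le p_{c'}$. Fix $\beta\in e$ and let $t$ be the stem of $q(\beta)$. Since $q\le p_c$, we have $t\supseteq s_\beta$, and $q\res\beta$ forces
\[
a(\dot z_\beta\res i)\le t(i)\quad\text{whenever }a\in F_c\text{ and }|s_\beta|\le i<|t|.
\]
As $\dot z_\beta$ is a $\PP_\beta$-name, \eqref{decide} shows that $q\res\beta$ forces all these nodes $\dot z_\beta\res i$ to lie in $2^{<h}\setminus\{v\}$. By \eqref{agree}, it forces the same inequalities for all $a\in F_{c'}$. Hence $r\res\beta$ forces $r(\beta)\le(s_\beta,F_{c'})=p_{c'}(\beta)$, which proves the claim.

By \eqref{bound} for $c'$ and by \eqref{decide}, $r$ now forces $j+1=c'(\dot z\res n)\le\dot d(n)=j$. This is a contradiction.
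\end{proof}

Write $N\sqsubseteq N'$ if $N'$ is a generic extension of $N$ by a coding iteration of $N$. This relation is transitive by Lemma~\ref{closure}(b). We call $N$ a \emph{world} if $L\sqsubseteq N$.

\begin{corollary}\label{product}
Let $N$ be a world, and let $G$ and $H$ be generic over $N$ for coding iterations of $N$.
\begin{enumerate}
\item[(a)] A real coded in $N[G]$ is coded in $N$ or is used by the iteration leading from $N$ to $N[G]$.
\item[(b)] If $H$ is generic over $N[G]$, then $N[G]\sqsubseteq N[G][H]$ and $N[H]\sqsubseteq N[G][H]$. Every real coded in $N[G][H]$ is then coded in $N[G]$ or in $N[H]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma~\ref{exact} to the composite iteration from $L$ to $N[G]$. The first assertion of (b) follows from Lemma~\ref{closure}(c) and the product lemma. By (a), a real coded in $N[G][H]$ but not in $N[G]$ is used by the iteration which adds $H$. The names of that iteration lie in $N$, so the real is used, and hence coded, in $N[H]$.
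\end{proof}

\section{Boldface separation}

\subsection{Preliminary considerations}

All pairs of $\Sigma^1_3$-sets can be treated as one. Let $U(m,a,y)$ be a universal $\Sigma^1_3$-formula, so that the $\Sigma^1_3(a)$-sets are the sets $\{y:U(m,a,y)\}$ with $m<\omega$. Fix a recursive coding of tuples by reals. For $i<2$, let $\varphi_i(x)$ be the $\Sigma^1_3$-formula
\[
x\text{ has the form }\langle m_0,m_1,a,y\rangle,\text{ and }U(m_i,a,y).
\]
We aim for a model of the following statement.
\begin{itemize}
\item[$(\ast)$] If $\varphi_0(x)$ and $\varphi_1(x)$ are not both true, then there is exactly one $i<2$ such that $i\cat x$ is coded, and $\varphi_i(x)$ is false for this $i$.
\end{itemize}
Thus coding $i\cat x$ is a prediction that $\varphi_i(x)$ will stay false. It is safe if no coding iteration can make $\varphi_i(x)$ true, and in that case we ban the opposite prediction. Each ban leaves fewer extensions available and so may make further predictions safe. We repeat this transfinitely, examining $\varphi_0$ at even stages and $\varphi_1$ at odd stages.

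\subsection{$\alpha$-honest worlds}

Let $\pty(\alpha)\in\{0,1\}$ be the parity of the ordinal $\alpha$, limit ordinals being even.

\begin{definition}\label{honest}
By recursion on $\alpha$ we define, for all worlds $N$:
\begin{enumerate}
\item $N$ is \emph{$\alpha$-honest} if no real coded in $N$ is, in $N$, a lie of rank less than $\alpha$.
\item A real $x\in N$ \emph{has rank $\alpha$} in $N$ if it has no smaller rank in $N$, and no coding iteration of $N$ forces
\begin{equation}\label{test}
\text{``the extension is $\alpha$-honest and satisfies $\varphi_{\pty(\alpha)}(x)$''.}
\end{equation}
In this case the real $(1-\pty(\alpha))\cat x$ is a \emph{lie of rank $\alpha$} in $N$.
\end{enumerate}
A world is \emph{honest} if it is $\alpha$-honest for every $\alpha$.
\end{definition}

Formally, this is an ordinary recursion on sets in $L$. Using nice names, we may regard the coding iterations of $L$ as forming a set. Let $\mathcal H_\alpha$ consist of those which force $\alpha$-honesty. By the forcing theorem and Lemma~\ref{closure}(a), a world is $\alpha$-honest if and only if it is a generic extension of $L$ by a member of $\mathcal H_\alpha$. This is a first-order statement with parameter $\mathcal H_\alpha$, and we read \eqref{test} in this way. Then ``$x$ has rank $\alpha$'' is expressed by a fixed formula with parameter $(\mathcal H_\beta:\beta\le\alpha)$, and the first clause defines $\mathcal H_\alpha$ in $L$ from $(\mathcal H_\beta:\beta<\alpha)$.

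An $\alpha$-honest world is $\beta$-honest for all $\beta<\alpha$. So the sets $\mathcal H_\alpha$ decrease, and they are constant from some even ordinal $\theta$ on. Thus \emph{every $\theta$-honest world is honest}.

\begin{lemma}\label{invariance}
The following hold for every ordinal $\alpha$.
\begin{enumerate}
\item[(a)] Let $N^*$ be a world. Suppose that every real coded in $N^*$ belongs to some $\alpha$-honest world $N\sqsubseteq N^*$ in which it is not a lie of rank less than $\alpha$. Then $N^*$ is $\alpha$-honest.
\item[(b)] If $N\sqsubseteq N'$ are $\alpha$-honest worlds, then a real $x\in N$ has rank $\alpha$ in $N$ if and only if it has rank $\alpha$ in $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$.

(a) Otherwise let $z$ be a coded lie of $N^*$ whose rank $\beta<\alpha$ is least. Then $N^*$ is $\beta$-honest. Let $N$ be the world given for $z$ by the hypothesis. It is also $\beta$-honest. By (b) for $\beta$, the real $z$ is a lie of rank $\beta$ in $N$, a contradiction.

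(b) By induction, $x$ has a rank below $\alpha$ in both worlds or in neither. So it suffices to show that $N$ has a coding iteration forcing \eqref{test} if and only if $N'$ has one.

Suppose that $N'$ has one, and let $N''$ be a generic extension of $N'$ by it. Then $N\sqsubseteq N''$, so some condition in a coding iteration of $N$ forces \eqref{test}. Restrict that iteration to the part below this condition.

Conversely, suppose that the coding iteration $\PP\in N$ forces \eqref{test} over $N$. It is a coding iteration in $N'$ as well. Let $H$ be $\PP$-generic over $N'$. Then $N[H]$ is $\alpha$-honest and satisfies $\varphi_{\pty(\alpha)}(x)$. By upwards absoluteness, $N'[H]$ satisfies this formula too. By Corollary~\ref{product}(b), every real coded in $N'[H]$ is coded in one of the $\alpha$-honest worlds $N',N[H]\sqsubseteq N'[H]$, so it is not a lie of rank less than $\alpha$ there. By (a), $N'[H]$ is $\alpha$-honest. Hence $\PP$ forces \eqref{test} over $N'$.
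\end{proof}

\subsection{Definition of the iteration}

We force over $L$ with a finite support iteration of length $\omega_1$ whose iterands are coding iterations. Let $G$ be generic, and let $N_\xi$ be the extension of $L$ by the first $\xi$ iterands. By Lemma~\ref{closure}(b), we have $L\sqsubseteq N_\xi\sqsubseteq N_\eta$ whenever $\xi\le\eta<\omega_1$.

Each proper initial segment is equivalent to a ccc forcing of size at most $\aleph_1$, and $\CH$ holds in $L$. So there are only $\aleph_1$ many nice names for reals to consider. By the usual bookkeeping, each stage $\xi$ is handed a pair $(x,i)$ with $x$ a real of $N_\xi$ and $i<2$, and every such pair from $\bigcup_{\xi<\omega_1}N_\xi$ occurs at some stage. We choose the iterand at stage $\xi$ in $N_\xi$, as follows.

\medskip
\noindent\textbf{Case a.} If $x$ has a rank $\alpha$ in $N_\xi$, we force with $\QQ(\pty(\alpha)\cat x)$.

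\medskip
\noindent\textbf{Case b.} If $x$ has no rank in $N_\xi$, then some coding iteration of $N_\xi$ forces \eqref{test} for $\alpha=\theta+i$. We force with such an iteration. Then $N_{\xi+1}$ is honest and satisfies $\varphi_i(x)$.

\subsection{The resulting universe}

The whole iteration is ccc, so every real of $L[G]$ lies in some $N_\xi$ with $\xi<\omega_1$, and $L[G]\models\CH$. By Shoenfield's theorem, a $\Sigma^1_3$-statement about reals therefore holds in $L[G]$ if and only if it holds in some $N_\xi$.

\begin{lemma}\label{allhonest}
Every $N_\xi$ with $\xi<\omega_1$ is honest.
\end{lemma}

\begin{proof}
We use induction on $\xi$. By Lemma~\ref{exact}, nothing is coded in $N_0=L$.

If Case b applies at stage $\xi$, then $N_{\xi+1}$ is honest by construction. In Case a, the only new coded real is $\pty(\alpha)\cat x$, by Corollary~\ref{product}(a). So every real coded in $N_{\xi+1}$ belongs to $N_\xi$ and is not a lie there. By Lemma~\ref{invariance}(a), $N_{\xi+1}$ is honest.

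Let $\xi$ be a limit. By Lemma~\ref{exact}, every real coded in $N_\xi$ was used at an earlier stage. So it is coded in some honest $N_\eta\sqsubseteq N_\xi$, and Lemma~\ref{invariance}(a) applies again.
\end{proof}

\begin{lemma}\label{star}
$L[G]$ satisfies $(\ast)$.
\end{lemma}

\begin{proof}
Let $x\in L[G]$ be a real for which $\varphi_0(x)$ and $\varphi_1(x)$ are not both true. By Lemmas~\ref{invariance}(b) and~\ref{allhonest}, either $x$ has the same rank in all $N_\xi$ containing it, or it has a rank in none of them. In the latter event, Case b would have made both $\varphi_0(x)$ and $\varphi_1(x)$ true. So $x$ has a rank $\alpha$. Put $i=\pty(\alpha)$.

The real $i\cat x$ was coded by Case a. The lie $(1-i)\cat x$ is coded in no $N_\xi$, by honesty, and hence not in $L[G]$. Finally, if $\varphi_i(x)$ held in some $N_\xi$, then the empty iteration would force \eqref{test} over $N_\xi$, although $x$ has rank $\alpha$ there. So $\varphi_i(x)$ is false in $L[G]$.
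\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $L[G]$. Let $A_i=\{y:U(m_i,a,y)\}$, $i<2$, be disjoint, and put
\begin{equation}\label{D}
D_i=\{y:\Phi(i\cat\langle m_0,m_1,a,y\rangle)\}.
\end{equation}
Both sets are $\Sigma^1_3(a)$. By $(\ast)$, they partition the reals and $D_i\cap A_i=\emptyset$. So $D_1$ is a $\Delta^1_3(a)$-set which contains $A_0$ and is disjoint from $A_1$.
\end{proof}

\section{Lightface separation and reduction}

\begin{proof}[Proof of Theorem~\ref{light}]
The separating set just defined uses no parameter besides $a$. This proves $\Sigma^1_3(a)$-separation, and a recursive $a$ gives the lightface property.

For reduction, let $B_i=\{y:\neg U(m_i,a,y)\}$, $i<2$, be arbitrary $\Pi^1_3(a)$-sets, and define $D_i$ by \eqref{D}. By $(\ast)$, each $y\in B_0\cup B_1$ lies in exactly one $D_i$, and $y\in B_i$ for that $i$. Hence the $\Pi^1_3(a)$-sets $B_0\setminus D_1$ and $B_1\setminus D_0$ are disjoint and have union $B_0\cup B_1$.
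\end{proof}

\section{A possible further application}

The proof of $(\ast)$ is tied to the third level, because it uses the upwards absoluteness of $\varphi_0$ and $\varphi_1$. The constructions of \cite{HoGlobal} for higher levels need much more, but they too start from an exact $\Sigma^1_3$ coding predicate. We have not checked whether $\Phi$ can take its place there.

\begin{question}
Is there a finite support iteration over $L$ of coding iterations which forces $\Sigma^1_n$-separation for all $n\ge3$?
\end{question}

\end{document}
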